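\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Magnetic field effect on the dielectric constant of glasses: the sign, size and weak-field law for disordered tunneling barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetic field dependence of the dielectric constant $\epsilon_r$ of a silica-based glass was attributed by Le Cochec, Ladieu and Pari to disorder within the tunneling barriers. Their model is solved here at small flux, for \textit{both} parts of $\epsilon_r$ and at any temperature and measuring field. Whatever the barrier, the field is shown to raise the capacitance \textit{and} the loss, up to terms of almost second order in $H$. For directed paths, a sharp linear bound and the exact leading term are obtained. At low temperature and weak drive this term is an explicit function of $H/T$, and it fixes within a factor $1.5$ a calibration factor previously bracketed within a factor $100$. The calibration factor turns out to be \textit{negative}: once thermometry errors are eliminated, barrier interference gives the sign opposite to the measured one.
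\end{abstract}

\maketitle

\section{Introduction}

The low temperature properties of glasses are usually described by tunneling two-level systems (TLS's) \cite{TLS}. Their sensitivity to a magnetic field $H$ \cite{Strehlow} came as a surprise. For polarization echoes it was traced to nuclear quadrupoles \cite{echo}. For the dielectric constant $\epsilon_r$, several explanations compete: collective tunneling \cite{Kettemann}, nuclear quadrupoles \cite{Burin}, paramagnetic centers \cite{Borisenko} and three-well systems \cite{Jug}.

Le Cochec, Ladieu and Pari (LLP) \cite{LLP} measured the capacitance $C$ and the parallel resistance $R=1/G$ of an $a$-$\mathrm{SiO_{2+x}C_yH_z}$ film. By combining the two, they eliminated the field dependence of their thermometer and proved that an intrinsic effect exists. They obtained $\delta\epsilon_r'(H)$ up to a factor $\eta$, for which no theory was available and which they placed in $[0.1,10]$. They then identified $\delta\epsilon'_r$ with the change of the mean logarithm of the tunneling energy across a disordered barrier, extrapolated from numerical work on long barriers \cite{Medina}.

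Such interference has been much studied in hopping conduction. Nguyen, Spivak and Shklovskii \cite{NSS} recognized that nearly cancelling paths dominate the logarithmic average and make it linear in $|H|$ (see also \cite{Raikh}). A percolation treatment gives a quadratic onset \cite{Sivan}, and an $H^{4/5}$ law is predicted for long barriers \cite{Ioffe}. Interference within three-site clusters was considered for the ac conductivity in \cite{Syzranov}. To our knowledge, the complex permittivity of TLS's with such barriers has not been derived, although $\eta$ depends on it.

This work provides that derivation, including the strongly nonlinear regime in which the measurements were made. The model is defined in section II. A sign rule, a bound and the weak-field law are obtained in section III. In section IV they are used to compute $\eta$ and to test the interpretation of LLP, which fails the test. All results are analytical, and the longer proofs are in the Appendix.

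\section{The model}

\subsection{The barrier}

We set $k_B=1$ and $h=QH/\hbar$, with $Q$ the tunneling charge. A TLS has a uniformly distributed asymmetry $\Delta$ and a tunneling energy $\Delta_0={\cal A}|J(h)|$. Here $J$ is the amplitude for crossing the impurities of the barrier. The attenuation $\cal A$ is independent of $J$ and of $H$, with the standard distribution $d{\cal A}/{\cal A}$ up to a cutoff $\Omega$. The maximal tunneling energy of LLP is thus $\Delta_{0,max}=\Omega|J|$, and the density of TLS's per unit $\ln\Delta_0$, relative to its standard value, is
$$n_H(\Delta_0)={\rm Prob}\left(\Omega|J(h)|>\Delta_0\right). \eqno(1)$$
The phase of $J$ can be absorbed in one of the two well states. A field-induced shift of $\Delta$ leaves its flat distribution unchanged.

The barrier contains $N$ impurities. Their energies $e_j$, counted from the TLS level in units of the hopping energy, are independent. Their densities $\rho_j$ are bounded, piecewise continuous and of bounded support, and are otherwise arbitrary. We write $\langle\ \rangle$ for the disorder average, and
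$$M=\max_j\,\sup_e\,|e|\rho_j(e).$$
A box distribution centered on the TLS level has $M=1/2$. Two levels of generality are used.

\textit{i) General barrier.} $J$ is an entry of the matrix $[{\rm diag}(e_j)+t(h)]^{-1}$, where $t(h)$ is any real hopping matrix dressed with Peierls phases. Loops and backscattering are included, and the direction of $H$ is arbitrary. We assume that $J(0)$ is not identically zero.

\textit{ii) Directed barrier.} As in \cite{NSS,Medina}, only forward paths $\Gamma$ are kept, each visiting one impurity per layer:
$$J(h)=\sum_\Gamma e^{ihA_\Gamma}\prod_{j\in\Gamma}u_j,\qquad u_j=1/e_j . \eqno(2)$$
The density $f_j$ of $u_j$ obeys $|u|f_j(u)\le M$. For equally spaced layers and $H$ perpendicular to the TLS axis, the area is additive: $A_\Gamma=\sum_{j\in\Gamma}a_j$, with $a_j$ the layer spacing times the transverse coordinate of $j$. Additivity is assumed in sections III B, III C and IV A only.

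\subsection{The driven TLS}

The measuring field turns the asymmetry into $\xi=\Delta+F\cos\phi$, with $\phi=\omega t$ and $F$ arbitrary. The splitting is $E=(\xi^2+\Delta_0^2)^{1/2}$. The polarization is proportional to $qw$, where $q=\xi/E$ and the population difference $w$ obeys the usual balance equation \cite{Galperin}
$$\dot w=-\gamma(E)\,(w-w_{eq}),\qquad w_{eq}=\tanh(E/2T). \eqno(3)$$
The rate $\gamma>0$ may be any nondecreasing function of $E$, such as the one-phonon rate $K\Delta_0^2E\coth(E/2T)$.

Landau--Zener transitions matter in strongly driven glasses \cite{LZ}. They are included by the rule $w\to rw$ at each passage through $\xi=0$, where $r=1-2P_{LZ}\in[-1,1]$. Coherence between successive passages is neglected.

The intrinsic changes of $C$ and $G$, at fixed $T$, are then
$$\delta C_{int}+i\frac{\delta G_{int}}{\omega}=\int_0^\infty\delta n_H\,(g_C+ig_G)\,\frac{d\Delta_0}{\Delta_0}, \eqno(4a)$$
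where $\delta n_H=n_H-n_0$ and
$$g_C+ig_G=\frac{\cal C}{2\pi F}\int_{-\infty}^{\infty} d\Delta\int_0^{2\pi}e^{i\phi}\,q\,w\,d\phi \eqno(4b)$$
is evaluated on the periodic solution. The constant $\cal C$ is the usual slope, $C\simeq{\cal C}\ln(1/T)+{\rm const}$ at low $T$ and weak drive.

It is shown in section A of the Appendix that, \textit{for every} $T$, $\omega$, $F$ \textit{and} $\Delta_0$,
$$0\le g_C\le\frac{8{\cal C}}{\pi},\qquad 0\le g_G\le\frac{8{\cal C}}{\pi}. \eqno(5)$$
Apart from the closed forms of sections III C 2 and IV A, nothing else about the dynamics is used. Further averages over dipole orientations or barrier shapes have positive weights and preserve all the signs found below.

\section{Obtaining $\delta\epsilon_r(H)$}

\subsection{Proof that the field raises both parts of $\epsilon_r$}

By time reversal, $J(h)=J_0+ihJ_1+O(h^2)$ with $J_0$ and $J_1$ real. This expansion is not uniform in the disorder, and the relevant barriers are those with $J_0\simeq0$. Nevertheless, section B of the Appendix proves that, for general and for directed barriers and for every $\kappa<2$,
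$$\left\langle\left|\ln\frac{|J(h)|}{\sqrt{J_0^2+h^2J_1^2}}\right|\right\rangle\le B_\kappa|h|^\kappa \eqno(6)$$
at small $h$, where $B_\kappa$ depends only on $\kappa$ and on the barrier ensemble.

For any two positive random variables $X$ and $X'$,
$$\int_0^\infty\!\left|{\rm Prob}(X>x)-{\rm Prob}(X'>x)\right|\frac{dx}{x}\le\left\langle\left|\ln\frac{X}{X'}\right|\right\rangle, \eqno(7)$$
as is seen by integrating the indicator functions before averaging. Hence $\delta n_H$ differs from
$$n_H^+={\rm Prob}\left(|J_0|\le\frac{\Delta_0}{\Omega}<\sqrt{J_0^2+h^2J_1^2}\right) \eqno(8)$$
by at most $B_\kappa|h|^\kappa$ in the norm $\int|\cdot|\,d\Delta_0/\Delta_0$. Since $n_H^+\ge0$, Eqs. (4a) and (5) give
$$\delta C_{int}\ge-\frac{8{\cal C}}{\pi}B_\kappa|h|^\kappa,\qquad
\frac{\delta G_{int}}{\omega}\ge-\frac{8{\cal C}}{\pi}B_\kappa|h|^\kappa . \eqno(9)$$
\textit{Up to terms of almost second order in $H$, the field can only raise the capacitance and the loss, whatever the barrier, the temperature, the frequency and the drive.}

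The reason is simple. The field pushes the small tunneling energies upwards. On a distribution that is flat in $\ln\Delta_0$ and extends to $\Delta_0\to0$, this adds TLS's at every $\Delta_0$, and the added TLS's both polarize and absorb.

Eq. (9) also holds for the directed barriers with binary energies used in numerical work. There are then finitely many configurations. Those with $J_0\neq0$ change $\ln|J|$ by $O(h^2)$, and those with $J_0=0$ can only add to $n_H$.

\subsection{Bounding the size of the effect}

For a directed barrier, \textit{at all fields},
$$\left\langle\left|\ln\frac{|J(h)|}{|J_0|}\right|\right\rangle\le\pi M\Theta,\qquad\Theta=|h|\sum_j|a_j| . \eqno(10a)$$

To prove this, switch on the phases $\theta_j=ha_j$ one impurity at a time. While the phase $\theta$ of impurity $j$ is varied, $J=c\,(ue^{i\theta}+z)$, where $u=u_j$ and the complex numbers $c$ and $z$ do not depend on $u$ or $\theta$. Almost surely $c\neq0$ and $|u|\neq|z|$, so that $J$ does not vanish along the way. With $\zeta=ze^{-i\theta}$,
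$$\frac{\partial\ln|J|}{\partial\theta}=\frac{u\,{\rm Im}\,\zeta}{|u+\zeta|^2}.$$
We average over $u$ alone, in the manner of Wegner \cite{Wegner}:
$$\int|u|f_j(u)\frac{|{\rm Im}\,\zeta|}{|u+\zeta|^2}\,du\le\pi M .$$
Integrating over $\theta$ and summing over $j$ gives Eq. (10a). Eqs. (5) and (7) then yield
$$|\delta C_{int}|\le8M{\cal C}\,\Theta,\qquad|\delta G_{int}|/\omega\le8M{\cal C}\,\Theta . \eqno(10b)$$
With continuous disorder, a finite barrier therefore has no sublinear onset such as $H^{1/2}$.

As an example, take the size fitted by LLP: a cubic lattice of spacing $\lambda=0.2$ nm, with three steps along each axis, so that the wells are $1.04$ nm apart. For $H$ along $(1,1,-2)$, the site $(i_1,i_2,i_3)$ has $a_j=\pm(i_1-i_2)\lambda^2/\sqrt6$, with a common sign. Hence $\sum|a_j|=80\lambda^2/\sqrt6$, and $\Theta\simeq2\times10^{-3}$ at $1$ T for $Q=e$. The experiment lies at small flux.

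\subsection{Obtaining the weak-field law}

\subsubsection{Arbitrary drive}

To leading order, the disorder enters through a single positive measure, carried by the barriers whose paths cancel at $H=0$:
$$\nu(d\beta)=\left\langle\,\delta(J_0)\,|J_1|\;\mathbf 1(|J_1|\in d\beta)\right\rangle . \eqno(11)$$
It does not depend on $H$ or $T$. Section C of the Appendix proves that its total mass obeys $\nu_{tot}\le M\sum|a_j|$, and that
$$\delta n_H(\Delta_0)=2|h|\int\nu(d\beta)\,k(\Delta_0/b)+o(h) \eqno(12)$$
in the norm $\int|\cdot|\,d\Delta_0/\Delta_0$. Here $b=\Omega|h|\beta$, and
$$k(v)=v-\sqrt{\max(v^2-1,0)} .$$
The energy $b$ is the tunneling energy that the field gives to a barrier which had none. A gap of the same square-root form as in Eq. (8) occurs in the three-well model \cite{Jug}.

The quantity $2b\,k(\Delta_0/b)$ is the length of the set of $y$ such that $|y|\le\Delta_0<(y^2+b^2)^{1/2}$. Writing $\Delta_0^2=y^2+s^2$ in Eq. (4a), we obtain
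$$\delta C_{int}=|h|\int\nu(d\beta)\,\frac{I_C(b)}{b}+o(h), \eqno(13a)$$
$$I_C(b)=\int_0^bs\,ds\int_{-\infty}^{\infty}dy\;\frac{g_C\big(\sqrt{y^2+s^2}\big)}{y^2+s^2}, \eqno(13b)$$
and the same formulas for $\delta G_{int}/\omega$ with $g_G$. By Eq. (5), \textit{the remainder is uniform in $T$, $\omega$ and $F$.}

Replacing $g_C$ by $1$ gives $I=\pi b$, that is,
$$\delta\langle\ln\Delta_{0,max}\rangle=\pi\nu_{tot}|h|+o(h). \eqno(14)$$
This is the linear law of \cite{NSS,Raikh}, with its coefficient for an arbitrary directed barrier.

Eq. (14) also shows that the constant in Eq. (10a) is optimal. Take $J=u_1e^{iha}+u_2$, with random signs and $\ln|u_j|$ uniform on a common interval of length $1/2M$. Then $\nu_{tot}=|a|\int|u|f(u)f(-u)\,du=M|a|$.

\subsubsection{Closed forms at weak drive and low $T$}

For $F\to0$ and $\gamma\ll\omega$, with the one-phonon rate, Eq. (4b) reduces to the standard expressions
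$$g_C=\frac{\cal C}{2}\int d\Delta\,\frac{\Delta_0^2}{E^3}\tanh\frac{E}{2T},$$
$$g_G=\frac{{\cal C}K}{2\omega T}\int d\Delta\,\frac{\Delta_0^2\,\Delta^2}{E\sinh(E/T)} .$$
In Eq. (13b), $E^2=\Delta^2+y^2+s^2$. The area element of the $(\Delta,y)$ plane is $2\pi E\,dE$, and the angular mean of $\Delta^2$ is $(E^2-s^2)/2$. Integrating $s$ from $0$ to $m=\min(E,b)$ gives
$$I_C=\frac{\pi{\cal C}}{2}\int_0^\infty\frac{m^2}{E^2}\tanh\frac{E}{2T}\,dE, \eqno(15a)$$
$$I_G=\frac{\pi{\cal C}K}{4\omega T}\int_0^\infty\frac{E^2m^2-m^4/2}{\sinh(E/T)}\,dE . \eqno(15b)$$
The magnetocapacitance is therefore
$$\delta C_{int}=\pi{\cal C}|h|\int\nu(d\beta)\,\psi\!\left(\frac{\Omega|h|\beta}{2T}\right)+o(h), \eqno(16a)$$
with the disorder-independent function
$$\psi(x)=\frac{\ln\cosh x}{2x}+\frac x2\int_x^\infty\frac{\tanh s}{s^2}\,ds . \eqno(16b)$$

Equivalently, $\psi(x)=\frac12\int_0^\infty\tanh(xt)\min(1,t^{-2})\,dt$. So $\psi$ increases from $0$ to $1$, while $\psi(x)/x$ decreases, and $\psi\simeq(x/2)\ln(1/x)$ at small $x$.

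\textit{To leading order, $\delta C_{int}/|H|$ is a function of $|H|/T$ alone, and the local exponent of $\delta C_{int}(H)$ lies between $1$ and $2$.} Each class of barriers contributes as $(H^2/T)\ln(T/b)$ for $b\ll T$, and as $|H|$ for $b\gg T$.

The proportionality between $\delta C_{int}$ and $\delta\langle\ln\Delta_{0,max}\rangle$ assumed by LLP is the limit $\psi=1$. It fails for $b\ll T$, because the shift of the mean logarithm comes from TLS's with $\Delta_0\sim b$, whose response is thermally suppressed.

\section{Physical interpretation}

\subsection{Going from $\delta C_{int}$ and $\delta G_{int}$ to $\eta$}

Following LLP, let $\delta C$ and $\delta R$ be the measured changes, which include an unknown temperature drift $\delta T(H)$. The drift cancels in
$$Y=\frac{\partial_TC}{\partial_TR}\,\delta R-\delta C=\frac{\partial_TC}{\partial_TR}\,\delta R_{int}-\delta C_{int}. \eqno(17)$$
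Thus $\delta C_{int}=\eta Y$, where
$$\eta=\frac1{\alpha-1},\qquad\alpha=\frac{\delta G_{int}/\partial_TG}{\delta C_{int}/\partial_TC}.$$

Consider the weak drive regime with $\nu\neq0$, and let $H,T\to0$ at fixed $H/T$. Then $n_0\to1$ for thermal TLS's, so that $\partial_TC=-{\cal C}/T$. Using $\int_0^\infty t^3dt/\sinh t=\pi^4/8$, one also finds $G=\pi^4{\cal C}KT^3/24$.

By Eqs. (13) and (15), $-\alpha$ is a ratio of two integrals over $\beta$ and $E$ with positive integrands. The ratio of these integrands is
$$\frac{4}{\pi^4T^4}\,\frac{E^2(E^2-m^2/2)}{\sinh(E/T)\tanh(E/2T)}\le\frac{32}{\pi^4}\left(\frac{x^2}{\sinh x}\right)^2,$$
with $x=E/2T$. Since $\sinh x\ge x+x^3/6\ge2x^2/\sqrt6$, the right-hand side is at most $48/\pi^4<1/2$. \textit{Whatever the disorder and the value of $H/T$,}
$$-\frac{48}{\pi^4}\le\alpha<0,\qquad-1<\eta<-\frac23 . \eqno(18)$$
In this regime the model fixes $\eta$ within a factor $1.5$, and gives it a negative sign.

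\subsection{Confronting the model with the data}

The measurements of LLP were made at strong drive, so we use only the general result, Eq. (9). Below the temperature $T_{rev}$ of the capacitance minimum, both $C$ and $R$ decrease with $T$ in their sample. Since $\delta R_{int}=-R^2\delta G_{int}$, both terms on the right of Eq. (17) are then negative or zero, up to the remainder:
$$Y\le O(|H|^\kappa)\quad\mbox{for every }\kappa<2 . \eqno(19)$$
This prediction involves neither the thermometer nor any fitted parameter.

The quantity plotted in Fig. 3 of LLP is precisely $Y$. It is \textit{positive} at $50$, $70$ and $100$ mK, apart from three low-field points at $50$ mK, and grows as $H^{0.6\pm0.2}$. For instance, at $50$ mK and $0.5$ T they report
$$\delta C/\partial_TC\simeq-6\ {\rm mK},\qquad\delta R/\partial_TR\simeq-7.6\ {\rm mK},$$
so that $Y\simeq|\partial_TC|\times1.6$ mK. \textit{The interference term has the opposite sign.} The agreement of sign found by LLP came from combining a mechanism that implies $\eta<0$ with data reduced using $\eta=+1$.

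LLP inferred $\eta>0$ by arguing that these shifts are too large to be due to the thermometer, so that $\delta R_{int}>0$. If that argument is accepted, the loss decreases with $H$, which already conflicts with the sign rule. The decrease of $C$ that they observed at $T_{rev}$, where the drift drops out to first order, conflicts with it as well. They had left that range aside because of possible spin effects.

\subsection{What is not established}

The constant $B_\kappa$ has not been evaluated. The comparison above is therefore one of signs and orders in $H$: a contribution of the measured sign is at most almost quadratic, whereas the data are sublinear.

The scale of that contribution is indicated by the exact inequality, for directed barriers,
$$|J(h)|\ge|{\rm Re}\,J(h)|\ge|J_0|-\frac{h^2}{2}\max_\Gamma A_\Gamma^2\,\sum_\Gamma\prod_{j\in\Gamma}|u_j| .$$
In the example of section III B, $\max|A_\Gamma|=18\lambda^2/\sqrt6$, and the coefficient of the last sum is $10^{-7}$ at $1$ T.

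The results concern independent TLS's coupled orbitally to $H$, with the distribution of Eq. (1). They do not cover spins, interactions or three-well systems, and they do not identify the origin of the measured effect. If coherence between passages is kept, Eq. (9) holds whenever the kernels remain nonnegative and bounded. For the loss, nonnegativity follows from the second law. For the capacitance, it has been proved here only for the dynamics of section II B.

\section{Conclusion}

The disordered barrier model has been solved at small flux for the complex permittivity. The field raises both $\epsilon_r'$ and $\epsilon_r''$, up to terms of almost second order, for any barrier and any drive. For directed paths the effect obeys a linear bound at all fields and follows the law (13), which takes the closed form (16) at weak drive and low $T$, where $-1<\eta<-2/3$. The intrinsic effect established by LLP is not in question, but its sign is opposite to that of the interference term, so that it does not provide evidence of disorder within the barriers. Eq. (19) offers a thermometer-free test of this mechanism in other glasses.

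\section{Appendix}

\subsection{Proof that the kernels are positive and bounded}

Since $\gamma>0$ and $|r|\le1$, the periodic solution is unique and $|w|<1$. By symmetry we may take $\Delta\ge0$.

\subsubsection{Upper bound}

If a real function ranges over an interval of length $L$, its integral against $e^{i\phi}$ over a period is at most $2L$ in modulus. For $\Delta<F$, the function $qw$ has $L\le2$.

For $\Delta>F$ there is no crossing, and $w$ stays between the extreme values of $w_{eq}$. Thus $L\le\mu(\Delta+F)-\mu(\Delta-F)$, where $\mu(\xi)=qw_{eq}$ increases from $0$ to $1$. The integral of this bound over $\Delta>F$ is at most $2F$.

Including $\Delta<0$, we get $\int L\,d\Delta\le8F$, and hence $|g_C+ig_G|\le8{\cal C}/\pi$.

\subsubsection{Positivity of the loss}

One has
$$F\oint qw\sin\phi\,d\phi=-\oint w\,dE=\oint(E-\Delta_0)\,dw .$$
The jumps do not contribute to the last integral, since they occur at $E=\Delta_0$.

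Let $\Psi$ be the even convex function with $\Psi'(w)=\max(2T\,{\rm artanh}\,w-\Delta_0,0)$ for $w\ge0$. Then $\Psi'(w_{eq})=E-\Delta_0$. Between jumps, $dw$ has the sign of $w_{eq}-w$, so that $(E-\Delta_0)\,dw\ge d\Psi(w)$.

The jumps cannot increase $\Psi$. By periodicity, its total change between jumps is therefore nonnegative, and $g_G\ge0$.

\subsubsection{Positivity of the capacitance}

Let $s(\phi)=[w(\phi)+w(-\phi)]/2$. It suffices to show that
$$\int_0^\pi qs\cos\phi\,d\phi\ge0 . \eqno(A1)$$
On this half period, use the coordinate $\tau$ with $|d\tau|=\gamma|d\phi|/\omega$, oriented towards increasing $\xi$. Adding and subtracting Eq. (3) for $w(\pm\phi)$ gives
$$s-s''=S,\qquad s'=0\ \mbox{at both ends}, \eqno(A2)$$
with source $S=w_{eq}$.

If $\Delta\ge F$, then $S$ is positive and nondecreasing. By the maximum principle, applied to $s$ and to $s'$, so is $s$. Hence $qs$ is nonincreasing in $\phi$, which gives Eq. (A1).

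Now let $\Delta<F$. A jump with $r>0$ is equivalent to inserting at $\xi=0$ an interval of length $-\ln r$ on which $S=0$. For $r<0$, the same holds for $\tilde s={\rm sgn}(\xi)\,s$, with length $-\ln|r|$ and source ${\rm sgn}(\xi)\,w_{eq}$. The case $r=0$ follows by continuity.

Put $\tau=0$ at the middle of the inserted interval, and let $-L_-$ and $L_+$ be the ends. For $0<y<1$, the set $|S|>y$ consists of two end segments, of lengths $\ell_\pm(y)$. Set $d_\pm=L_\pm-\ell_\pm$. Whenever $\ell_->0$,
$$d_+\le d_-,\qquad\ell_+\ge\ell_- . \eqno(A3)$$
The first inequality holds because $|d\xi/d\phi|=[F^2-(\xi-\Delta)^2]^{1/2}$ is at least as large at $+|\xi|$ as at $-|\xi|$. The second holds because $\xi(\phi)\ge|\xi(\pi-\phi)|$ for $\phi<\pi/2$. Reflection thus maps the negative segment into the positive one, at points where $\gamma$ is at least as large.

The Green function of Eq. (A2) is
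$$\frac{\cosh(\tau_<+L_-)\cosh(L_+-\tau_>)}{\sinh(L_++L_-)} .$$
We write $|S|=\int_0^1\mathbf 1(|S|>y)\,dy$ and distinguish two cases.

\textit{i) $r>0$.} Up to a positive factor, $s'(0)$ equals
$$\int_0^1dy\left[\frac{\sinh\ell_+}{\sinh(\ell_++d_+)}-\frac{\sinh\ell_-}{\sinh(\ell_-+d_-)}\right].$$
Each fraction is nondecreasing in $\ell$ and decreasing in $d$, so $s'(0)\ge0$ by Eq. (A3). Since $S'\ge0$ on $(0,L_+)$, the maximum principle gives $s'\ge0$ there. Also $s\ge0$ everywhere.

The positive part of $qs$ is thus nonincreasing in $\phi$. Where $qs<0$, one has $\xi<0$ and hence $\cos\phi<0$. Both parts contribute nonnegatively to Eq. (A1).

\textit{ii) $r<0$.} The source is nondecreasing, and so is $\tilde s$. Up to a positive factor, $\tilde s(0)$ equals
$$\int_0^1dy\left[\frac{\sinh\ell_+}{\cosh(\ell_++d_+)}-\frac{\sinh\ell_-}{\cosh(\ell_-+d_-)}\right],$$
which is nonnegative for the same reason. For $\phi<\pi/2$ we therefore have $\tilde s(\phi)\ge\max[0,\tilde s(\pi-\phi)]$ and $|q(\phi)|\ge|q(\pi-\phi)|$. As $qs=|q|\tilde s$, pairing $\phi$ with $\pi-\phi$ gives Eq. (A1).

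\subsection{Proof of Eq. (6)}

We use fractional moments, as in localization theory \cite{AM}. Fix $\sigma=\kappa/2\in(0,1)$, and let $L\ge1$ bound all the $|e_j|$. For complex $c$ and $c'$,
$$\langle|ce_j+c'|^{-\sigma}\rangle\le K_\sigma\max(|c|,|c'|)^{-\sigma}.$$
Indeed, if $|c'|\ge2L|c|$, the modulus is at least $|c'|/2$. Otherwise the maximum is at most $2L|c|$, and $\langle|e_j+c'/c|^{-\sigma}\rangle$ is uniformly bounded because $\rho_j$ is bounded.

Let $P$ be a polynomial that is affine in each $e_j$, and let $\|P\|$ be the largest modulus of its coefficients. Integrate one variable at a time, keeping whichever of $c$ and $c'$ contains the largest coefficient. This gives
$$\langle|P|^{-\sigma}\rangle\le K_\sigma^N\|P\|^{-\sigma}. \eqno(A4)$$

By Cramer's rule, $J=P_h/D_h$ with two such polynomials. For Eq. (2), take $D_h=\prod e_j$. Reversing $h$ conjugates both polynomials, and $D_h$ is real. Uniformly in the energies, therefore,
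$$P_h=P_0+ihP_1+O(h^2),\qquad D_h=D_0+O(h^2),$$
with $P_0$, $P_1$ and $D_0$ real. Moreover $J_0=P_0/D_0$ and $J_1=P_1/D_0$.

For any two nonzero numbers $Z$ and $Z'$, the inequality $\ln(1+x)\le x^\sigma/\sigma$ gives
$$\big|\ln|Z/Z'|\big|\le\sigma^{-1}|Z-Z'|^\sigma\left(|Z|^{-\sigma}+|Z'|^{-\sigma}\right).$$
Apply this to the pairs $(P_h,P_0+ihP_1)$ and $(D_h,D_0)$. At small $h$, the norms of all four polynomials are bounded below, since $P_0$ and $D_0$ are not identically zero. Eq. (A4) then bounds both averages by a constant times $|h|^{2\sigma}$, which is Eq. (6).

\subsection{Proof of Eq. (12)}

We work with the variables $u_j$, whose joint density $f=\prod f_j$ is bounded. Impurities lying on no path are discarded. One has
$$J_0=c_j(u_j-u_j^*),\qquad J_1=\sum_ja_ju_jc_j,$$
where $c_j=\partial J_0/\partial u_j$ and $u_j^*$ do not depend on $u_j$, and $c_j\neq0$ almost surely.

\subsubsection{The measure $\nu$ is finite}

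In Eq. (11), $\langle\delta(J_0)\,\cdot\,\rangle$ means integration with $f\,d\Sigma/|\nabla J_0|$ over the surface $\Sigma$ where $J_0=0$ and $\nabla J_0\neq0$. Projecting this surface along the $u_j$ axis gives
$$\langle\delta(J_0)|u_jc_j|\rangle=\langle|u_j^*|f_j(u_j^*)\rangle\le M .$$
Hence $\nu_{tot}\le M\bar a$, with $\bar a=\sum|a_j|$.

\subsubsection{Contribution of the regular points}

By Eqs. (6) and (7) with $\kappa>1$, it suffices to treat $n_H^+$. Let $U$ be the open set where $J_0$ and $\nabla J_0$ do not both vanish. Insert in Eq. (8) a continuous weight $0\le\chi\le1$ with compact support in $U$. By a partition of unity, only two cases need be considered.

If $J_0\neq0$ on the support of $\chi$, the norm of the weighted $n_H^+$ is $\frac12\langle\chi\ln(1+h^2J_1^2/J_0^2)\rangle=O(h^2)$.

Otherwise $c_j\neq0$ on the support, for some fixed $j$. Replace $u_j$ by $y=J_0/|h|$, and set $\Delta_0=\Omega|h|v$. The weighted $n_H^+/|h|$ becomes
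$$\int\prod_{l\neq j}du_l\int dy\;\frac{\chi f}{|c_j|}\;\mathbf 1\left(|y|\le v<\sqrt{y^2+J_1^2}\right).$$
The factor $\chi f/|c_j|$ is bounded and has compact support. As $h\to0$, it tends almost everywhere to its value at $u_j=u_j^*$. The jumps of $f_j$ do not matter: they lie away from zero, and $u_j^*$, being homogeneous of degree one and rational, takes a given nonzero value only on a null set.

The indicator is dominated by the one with $|J_1|$ replaced by its maximum, which is integrable for $dy\,dv/v$. Dominated convergence thus gives convergence, in the norm $\int|\cdot|\,dv/v$, to
$$2\left\langle\chi\,\delta(J_0)\,|J_1|\,k(v/|J_1|)\right\rangle .$$
Since $\nu$ is finite and $\int_0^\infty k\,dv/v=\pi/2$, this tends in the same norm to the expression in Eq. (12) as $\chi$ increases to $1$ on $U$.

\subsubsection{The remaining points do not contribute}

Let
$$W=\frac{J_1}{J_0}=\sum_ja_j\frac{u_j}{u_j-u_j^*},$$
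and let $p(t)=t\,\langle(1-\chi)\mathbf 1(|W|>t)\rangle$. The norm of the remaining part of $n_H^+/|h|$ is
$$\frac{\langle(1-\chi)\ln(1+h^2W^2)\rangle}{2|h|}=\int_0^\infty\frac{p(x/|h|)}{1+x^2}\,dx . \eqno(A5)$$

If $|W|>t\ge2\bar a$, then $|1-u_j^*/u_j|<\bar a/t$ for some $j$. This fixes the sign of $u_j$ and confines $\ln|u_j|$ to an interval of length at most $3\bar a/t$, which shrinks to $\ln|u_j^*|$ as $t\to\infty$. Given the other variables, the probability of this event is at most $3M\bar a/t$. So $p$ is bounded, and
$$\limsup_{t\to\infty}p(t)\le3M\bar a\sum_j\left\langle1-\chi\big|_{u_j=u_j^*}\right\rangle .$$
The point obtained by setting $u_j=u_j^*$ has $c_j\neq0$, and so lies in $U$, almost surely. The right-hand side therefore tends to zero as $\chi$ increases to $1$ on $U$.

Letting first $h\to0$ in Eq. (A5), and then $\chi\to1$, completes the proof.

\end{document}
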